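\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\C{\mathbb C}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\P{\mathbb P}\def\T{\mathbb T}
\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cG{\mathcal G}\def\cP{\mathcal P}
\def\cR{\mathcal R}\def\cU{\mathcal U}\def\cZ{\mathcal Z}
\def\fM{\overline{\mathfrak M}}\def\bb{\mathbf b}\def\bs{\mathbf s}
\def\om{\omega}\def\ep{\epsilon}\def\ka{\kappa}\def\io{\iota}
\def\De{\Delta}\def\La{\Lambda}\def\Si{\Sigma}
\def\wh{\widehat}\def\wt{\widetilde}\def\lra{\longrightarrow}
\def\GW{\textnormal{GW}}\def\inn{\textnormal{in}}\def\dg{\textnormal{dg}}
\def\en{\mathsf e}

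\begin{document}

\title{On the Vanishing of Gromov-Witten Invariants\\ of Symplectic Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the Gromov-Witten invariants of a symplectic sum vanish in all degrees that cross the neck, provided the homology of the rim tori cover of the divisor is a torsion module. This holds in every genus and for arbitrary insertions, including those not covered by the symplectic sum formulas of Li-Ruan, J.~Li, and Tehrani-Zinger. We also disprove the rim tori conjecture of Tehrani and Zinger, by simply connected examples with connected divisors in all even dimensions greater than two.
\end{abstract}

\tableofcontents

\section{Introduction}

The formulas of \cite{LR,Li} compute the Gromov-Witten invariants of a symplectic sum $X\#_VY$ with two losses. They add together degrees that differ by rim tori, and they accept only cohomology classes pulled back from the singular space $X\cup_VY$. Ionel and Parker \cite{IPrel,IPsum} proposed a refinement addressing the first loss. Tehrani and Zinger \cite{TZrel,TZ} developed it in terms of abelian covers of~$V$, deduced a vanishing theorem, and conjectured that at most one degree in each rim tori coset matters, up to torsion. In this paper, we prove a vanishing theorem for all insertions under a weaker condition on the cover, without using any sum formula. We then show that the conjecture is false.

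\subsection{Symplectic sums and rim tori}

Let $(Z,\om)=X\#_VY$ be a symplectic sum \cite{Gf,MW} of compact connected symplectic manifolds along a common compact symplectic divisor~$V$. It contains a hypersurface~$S$ which is a principal circle bundle $\pi\colon S\to V$ with $\om|_S=\pi^*\om_V$. Taking preimages of loops gives a homomorphism
$$\De\colon H_1(V;\Z)\lra H_2(Z;\Z).$$
Its image is the module $\cR_{X,Y}^V$ of \textsf{rim tori}, or vanishing cycles, of~\cite{TZ}. The class $[\om]$ vanishes on it.

For a union $W$ of components of~$V$, let $\cR_W=\De(H_1(W;\Z))$ and let $\wh W\to W$ be the principal $\cR_W$-cover with monodromy~$\De$. We call $W$ \textsf{acyclic} if $H_*(\wh W;\Q)$ is a \textsf{torsion} module over $\Q[\cR_W]$, i.e.~each of its elements is annihilated by a non-zero-divisor. Equivalently, the homology of $W$ twisted by a generic character of~$\cR_W$ vanishes; see Section~\ref{torsion_subs}.

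A class $A\in H_2(Z;\Z)$ \textsf{crosses}~$W$ if it does not come from the homology of any one component of $Z-\pi^{-1}(W)$. For $W=V$, this means that $A$ comes from neither $X-V$ nor $Y-V$. Every component of $Z-\pi^{-1}(W)$ carries all of~$\cR_W$, so this condition depends only on the coset $A+\cR_W$.

An \textsf{input} $\ka$ is a polynomial in the $\psi$- and $\lambda$-classes on the moduli space $\fM_{g,k}(Z,A)$ of stable maps and in the pullbacks of rational cohomology classes on $Z^k$ and on $\overline{\mathcal M}_{g,k}$. We denote its integral against the virtual class by $\GW^Z_{g,A}(\ka)$. An input is \textsf{admissible} if its classes on $Z^k$ are pulled back from $(X\cup_VY)^k$.

\subsection{Vanishing results}

\begin{thm}\label{main_thm}
Let $Z=X\#_VY$ be a symplectic sum and $W\subset V$ be an acyclic union of components. If $A\in H_2(Z;\Z)$ crosses~$W$, then
$$\GW^Z_{g,A}(\ka)=0$$
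for every $g\in\Z^{\ge0}$ and every input~$\ka$, admissible or not.
\end{thm}

The closest earlier results are Theorem~1.1 and Corollary~4.10 in~\cite{TZ}. Both concern admissible inputs only, and both presuppose the refined symplectic sum formula. The first assumes that $\cR_{X,Y}^V$ is infinite, that $V\subset X$ is virtually connected, and that a certain abelian cover $\wh V_X$ has finite-dimensional rational homology. The second assumes that a component of~$V$ has trivial normal bundle and that its flux group has infinite image in~$\cR_{X,Y}^V$.

By Lemma~\ref{crit_lmm}, the first set of assumptions makes a connected $V$ acyclic, and the second makes the given component acyclic. For a disconnected~$V$, the cover $\wh V_X$ lies over the product of the components. The proof in~\cite{TZ} then uses finite-dimensionality for the cover attached to each nonempty contact vector, and this property again implies acyclicity. Example~\ref{blowup_eg} is acyclic and satisfies neither the finiteness condition nor the flux condition.

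For admissible inputs, the argument of~\cite{TZ} also gives information on the degrees that do not cross~$V$. This part extends to acyclic divisors as well.

\begin{prp}\label{diag_prp}
If $V$ is acyclic, the refined diagonal classes $\textnormal{PD}^{V,A}_{X,Y;\bs}\De$ of \cite{TZ} vanish for every~$A$ and every nonempty contact vector~$\bs$. Thus, only the relative maps with no contacts contribute to the Refined Invariance Property of~\cite{TZ}.
\end{prp}

\subsection{Non-vanishing results}

According to \cite[Conjecture~1.5]{TZ}, if two degrees with nonzero GW-invariants differ by an element of~$\cR_{X,Y}^V$, then this element is torsion. In fact, there is no bound on the number of such degrees modulo torsion.

\begin{thm}\label{cnj_thm}
Let $n\ge2$ and $N\ge1$. There exist a simply connected $2n$-dimensional symplectic sum $Z=X\#_VY$ of two rational projective manifolds and classes $A_1,\ldots,A_N\in H_2(Z;\Z)$ crossing~$V$ such that
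\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item $V$ is the product of $\P^{n-2}$ and a connected surface of genus $N+1$;
\item $A_i-A_j$ is an element of infinite order in $\cR_{X,Y}^V$ whenever $i\ne j$;
\item $\GW^Z_{1,A_i}()=1-n$ for every~$i$.
\end{enumerate}
\end{thm}

If $Z$ is four-dimensional, a connected $V$ is acyclic exactly when it is a torus and $\cR_{X,Y}^V$ is infinite. By Theorem~\ref{cnj_thm}, the conclusion of Theorem~\ref{main_thm} can fail for divisors of every higher genus.

In any dimension, $\T^2\times F$ is the sum of two copies of $\P^1\times F$ along $V=F\sqcup F$. The class $[\T^2\times\textnormal{pt}]$ crosses~$V$, and its genus~1 invariant is~$\chi(F)$; see the proof of \cite[Corollary~1.2]{TZ}. If the homology of~$F$ twisted by each generic character lies in degrees of one parity, then acyclicity is equivalent to $\chi(F)=0$. It is then also necessary for the conclusion of Theorem~\ref{main_thm}. We do not prove a converse for arbitrary~$V$.

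\subsection{Outline of the paper}

A curve of bounded energy that crosses a long neck is close to a union of cylinders over points of~$V$ along some part of the neck. We cut the neck there and reglue it near these cylinders, so that they jump to other points of~$V$. If $V$ is acyclic, a suitable multiple of the family of trivial jumps bounds. This leads to a null-cobordism for a multiple of the moduli space.

Section~\ref{prelim_sec} collects the facts we need on torsion modules and virtual classes. The bounding families of jumps are constructed in Section~\ref{jump_sec} and the reglued necks in Section~\ref{neck_sec}. Theorems~\ref{main_thm} and~\ref{cnj_thm} are proved in Sections~\ref{main_sec} and~\ref{cnj_sec}.

The device of letting a noncompact target depend on the curve being counted is Pardon's graph trick \cite[Section~1.3]{P2}. Twisted coefficients track rim tori in the product formulas of~\cite{JM}. Usher \cite{Us} used rim tori to remove the closed characteristics from necks over tori, a geometric precursor of Theorem~\ref{main_thm}. The examples in Section~\ref{cnj_sec} combine the relation between holomorphic tori and fixed points from~\cite{IPmap} with twisted fiber sums of rational surfaces, similar to those in~\cite{FS}.

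\section{Review of preliminaries}
\label{prelim_sec}

Section~\ref{torsion_subs} restates acyclicity in terms of local systems and establishes Proposition~\ref{diag_prp}. Section~\ref{vfc_subs} states the two properties of virtual classes used in the proof of Theorem~\ref{main_thm}.

\subsection{Torsion modules and abelian covers}
\label{torsion_subs}

Let $\cR$ be a finitely generated abelian group. We write the elements of $\La=\Q[\cR]$ as finite sums of monomials $z^\eta$ with $\eta\in\cR$. This ring is a finite product of Laurent polynomial rings over cyclotomic fields, so its total ring of fractions $\mathbb K$ is a finite product of fields. A module $H$ is torsion if and only if $H\otimes_\La\mathbb K=0$.

A character $\rho\colon\cR\to\C^*$ is \textsf{generic} if its values generate a field whose transcendence degree over~$\Q$ is the rank of~$\cR$. In this case, $\rho^s$ is generic for every $s\ne0$. The generic characters correspond to the embeddings of the factors of~$\mathbb K$ into~$\C$, and the associated $\La$-modules $\C_\rho$ are flat. For a principal $\cR$-cover $\wh T\to T$, it follows that
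\begin{equation}\label{torsion_e}
H_*(\wh T;\Q)\ \hbox{is torsion}\quad\Longleftrightarrow\quad
H_*(T;\C_\rho)=0\ \hbox{ for all generic }\rho.
\end{equation}
The same holds for pairs of spaces. A group ring is free over the group ring of any subgroup, so a union of acyclic components of~$V$ is acyclic.

\begin{lmm}\label{crit_lmm}
A component $W$ of $V$ is acyclic in each of the following cases:
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item $\cR_W$ is infinite, and some abelian cover $\wt W\to W$ factoring through $\wh W$ has finite-dimensional rational homology;
\item the orbit $\gamma$ of a point under some loop of homeomorphisms of~$W$ is such that $\De(\gamma)$ has infinite order;
\item $W$ fibers over $S^1$, and the induced homomorphism $\alpha\colon H_1(W;\Z)\to\Z$ factors through~$\cR_W$.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) Let $G$ be the deck group of~$\wt W$ and $\tau\in G$ be an element whose image in $\cR_W$ has infinite order. Some nonzero rational polynomial in~$\tau$ annihilates $H_*(\wt W;\Q)$. It acts invertibly on $\C_\rho$ for generic~$\rho$, because $\rho(\tau)$ is transcendental. Thus, $\textnormal{Tor}_*^{\Q[G]}(H_*(\wt W;\Q),\C_\rho)=0$, and so $H_*(W;\C_\rho)=0$.

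(2) The deck transformation $\De(\gamma)$ of $\wh W$ is homotopic to the identity. Thus, the non-zero-divisor $z^{\De(\gamma)}-1$ annihilates $H_*(\wh W;\Q)$.

(3) Let $\rho$ be generic. By the Wang sequence, the homology twisted by $x^\alpha\rho$ vanishes for all but finitely many $x\in\C^*$. If $x$ is transcendental over the values of~$\rho$, then $x^\alpha\rho$ is generic and corresponds to the same factor of~$\mathbb K$ as~$\rho$.
\end{proof}

\begin{eg}\label{blowup_eg}
Let $F$ be the complex blowup of $(\T^2)^3$ along $\T^2\times0\times0$ and $0\times\T^2\times p$, with $p\ne0$. Its maximal abelian cover is the blowup of~$\C^3$ along two infinite families of parallel lines. The homology of this cover is infinite-dimensional and the deck group acts faithfully on it, so $F$ has trivial flux group. This homology is annihilated by $(z^{\eta_1}-1)(z^{\eta_2}-1)$, where $\eta_1,\eta_2$ are nonzero lattice vectors along the two families. Thus, a component $F\subset V$ is acyclic whenever $\De$ is injective on $H_1(F;\Z)$.
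\end{eg}

Suppose $V$ is acyclic, $V_1,\ldots,V_\ell$ are components of $V$ (repetitions allowed), $\ell\ge1$, and $s_1,\ldots,s_\ell\in\Z^+$. Let $\wh V_\bs$ be the principal $\cR_V$-cover of $V_\bs=V_1\times\ldots\times V_\ell$ with monodromy $(\gamma_i)\mapsto\sum s_i\De(\gamma_i)$. By~\eqref{torsion_e} and the K\"unneth formula,
\begin{equation}\label{Kunn_e}
H_*(V_\bs;\C_\rho)=\bigotimes_{i=1}^\ell H_*(V_i;\C_{\rho^{s_i}})=0
\qquad\hbox{for all generic }\rho.
\end{equation}

\begin{proof}[{\bf\emph{Proof of Proposition~\ref{diag_prp}}}]
By the proof of \cite[Lemma~3.4]{TZ}, the classes in question are pullbacks of the classes on $\wh V_\bs\times\wh V_\bs$ given by intersecting with the translates of the diagonal. For $x,y\in H_*(\wh V_\bs;\Q)$, the sum
$$\sum_{\eta\in\cR_V}(x\cdot z^\eta y)\,z^\eta\in\Q[\cR_V]$$
is finite and is $\Q[\cR_V]$-linear in~$x$. It vanishes because $x$ is torsion by~\eqref{Kunn_e}. The classes $x\times y$ span the homology of the product, so the claim follows.
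\end{proof}

\begin{rmk}
The degrees excluded in \cite[Theorem~1.1]{TZ} are those represented by $J$-holomorphic curves in $X-V$ or $Y-V$ for every~$J$. This must be read as allowing relative maps with no contacts that have components in~$V$. For example, let $X=Y$ be an elliptic K3 surface with complex structure~$I$ and fiber~$V$. Choose a hyperk\"ahler structure $(I,I',I'')$ and a smooth function $\lambda\colon X\to[0,1]$ vanishing exactly on~$V$, to infinite order. The structure $J=(\cos\lambda)I+(\sin\lambda)I'$ is $\om_I$-tame. The form $\om_{I'}$ vanishes on~$V$ and is positive on the $J$-holomorphic curves in $X-V$. Thus, no such curve represents the fiber class of $Z=E(4)$. The genus~1 invariant of this class is nevertheless~$-2$; see \cite[Section~1]{IPmap}.
\end{rmk}

\subsection{Virtual counts in families}
\label{vfc_subs}

A \textsf{family} is a submersion $\cZ\to\cB$ to an oriented $M$-dimensional manifold, not necessarily proper, with a complex structure $J$ on its vertical tangent bundle. Let $\fM_{g,k}(\cZ/\cB)$ be the space of pairs $(b,u)$, where $u$ is a $k$-marked connected genus~$g$ stable map to the fiber~$\cZ_b$. By Gromov's Compactness Theorem \cite{IS}, a sequence of such maps has a convergent subsequence if their areas are bounded and their images lie in a compact subset of~$\cZ$.

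Let $\cU\subset\fM_{g,k}(\cZ/\cB)$ be open, $\ka\in\check H^*(\cU;\Q)$, and $f\colon\cU\to\R^M$ be a continuous map with compact zero set. The product of $\ka$ with the pullback of the generator of $H^M(\R^M,\R^M-0)$ has compact support. We denote its integral against the virtual class by $\langle\ka,f\rangle$. We use only the following standard properties of this number.
\begin{enumerate}[label=(V\arabic*),leftmargin=*]
\item\label{V1} If $f_t$ is a homotopy whose zero set in $[0,1]\times\cU$ is compact and $f_1$ has no zeros, then $\langle\ka,f_0\rangle=0$.
\item\label{V2} The number $\langle\ka,f\rangle$ depends only on a neighborhood of $f^{-1}(0)$ and is additive over disjoint unions. For the product family with fiber $(Z,J)$ over a ball around $0\in\R^M$, the set $\cU$ of degree~$A$ maps, and the projection $f$ to the ball, it equals $\GW^Z_{g,A}(\ka)$.
\end{enumerate}

For definiteness, we take the virtual classes of~\cite{P1}. That paper works with compact spaces, and the above reduces to its setting as follows. The thickenings $\cU_I$ of~$\cU$ are defined as in \cite[Section~9]{P1}, with $b$ as an additional smooth parameter. Their local structure is established near one stable map at a time and does not involve the compactness of the target. The maps $f_t$ used below are given by formulas that make sense on every~$\cU_I$. Add a summand $\R^M$ to each obstruction space. The spaces
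$$\Big\{\big(t,x,(y_\alpha)_{\alpha\in I}\big)\in[0,1]\times\cU_I\times(\R^M)^I\colon\ f_t(x)=\sum_{\alpha\in I}y_\alpha\Big\}$$
are homeomorphic to $[0,1]\times\cU_I\times(\R^M)^{|I|-1}$ if $I\ne\emptyset$. Declare a point regular if $I\neq\emptyset$ and $x$ is regular. These spaces then form an oriented implicit atlas with boundary on the compact zero set of the homotopy. Property~\ref{V1} is the boundary formula of \cite[Section~5]{P1}. In the situation of~\ref{V2}, the thickening data pulled back from~$Z$ give the usual atlas, with trivial summands added to the obstruction spaces.

\section{Jumps of configurations}
\label{jump_sec}

Until the end of Section~\ref{main_sec}, we discard the components of $V$ outside of~$W$. We thus write $V$, $S$, and $\cR$ for $W$, $\pi^{-1}(W)$, and~$\cR_W$, and assume that $V$ is acyclic. This assumption enters only through Lemma~\ref{jump_lmm}, which is converted into a geometric statement in Lemma~\ref{base_lmm}.

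\subsection{Notation and acyclicity}

Fix $D\in\Z^+$ and an $\om_V$-compatible almost complex structure~$J_V$. Let $\cP$ be the space of finite positive measures on~$V$ with the weak topology; it is metrizable and locally compact. We denote the total mass of $\mu\in\cP$ by~$|\mu|$. A \textsf{configuration} is a measure
$$c=\sum_{i=1}^\ell s_i\delta_{v_i},\qquad \ell\ge0,\quad s_i\in\Z^+,\quad v_i\in V\ \hbox{distinct}.$$
For $\ell\ge1$, the configurations with $\ell$ points and $|c|\le D$ form an oriented manifold $C_\ell\subset\cP$. Each union $C_1\cup\ldots\cup C_\ell$ is compact.

A \textsf{jump} from $c\in C_\ell$ to $c'\in C_\ell$ consists of
\begin{enumerate}[label=$\bullet$,leftmargin=*]
\item a bijection $v_i\mapsto v_i'$ between their points that preserves the weights and the components of~$V$,
\item unitary isomorphisms $T_{v_i}V\to T_{v_i'}V$ and $S^1$-equivariant bijections $S_{v_i}\to S_{v_i'}$.
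\end{enumerate}
The jumps form a manifold~$\cG_\ell$, and the initial configuration defines a fiber bundle $\inn\colon\cG_\ell\to C_\ell$.

A \textsf{marking} of a jump is an integral 1-chain $\gamma$ in~$V$ with $\partial\gamma=c'-c$; two chains give the same marking if $\De[\gamma-\gamma']=0$. The marked jumps form a principal $\cR$-cover $\wh\cG_\ell\to\cG_\ell$. The markings of an identity jump are the elements $\De[\gamma]$ of~$\cR$.

\begin{lmm}\label{jump_lmm}
If $\overline U\subset C_\ell$ is a compact codimension~0 submanifold with boundary, then the module $H_*(\wh\cG_\ell|_{\overline U},\wh\cG_\ell|_{\partial\overline U};\Q)$ is torsion.
\end{lmm}

\begin{proof}
Let $\rho$ be generic and $V_\bs^\circ\subset V_\bs$ be the subspace of tuples of distinct points. Its complement is stratified by spaces $V^\circ_{\bs'}$, where the shorter tuples $\bs'$ are obtained by adding up the weights of coinciding points. The local system $\C_\rho$ on $V_\bs$ restricts to the local system $\C_\rho$ on each~$V_{\bs'}^\circ$. By~\eqref{Kunn_e}, Poincar\'e Duality, and induction on~$\ell$, we obtain $H_c^*(V_\bs^\circ;\C_\rho)=0$. Thus, $H_*(V_\bs^\circ;\C_\rho)=0$.

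Each fiber of $\inn$ is a principal bundle over some $V_\bs^\circ$ with connected structure group, and its local system is pulled back from~$V_\bs^\circ$. By Serre's Spectral Sequence, the twisted homology of this fiber vanishes. The spectral sequence for $\inn$ over $(\overline U,\partial\overline U)$ and~\eqref{torsion_e} now give the claim.
\end{proof}

\subsection{The parameter spaces}

\begin{lmm}\label{base_lmm}
For every compact $K\subset C_\ell$, there exist
\begin{enumerate}[label=$\bullet$,leftmargin=*]
\item an open neighborhood $U\subset C_\ell$ of $K$, embedded in the unit sphere of some~$\R^M$,
\item a non-zero-divisor $p=\sum_{\nu\in I}\varepsilon_\nu z^{\eta_\nu}$ in $\Q[\cR]$, with $I$ finite and $\varepsilon_\nu=\pm1$,
\item an oriented $M$-manifold $B$, covered by open subsets $B'$ and $B''$,
\item a continuous map $\Pi\colon B\to\R^M$ and a smooth map $q\colon B''\to\wh\cG_\ell$ with precompact image
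\end{enumerate}
with the following properties.
\begin{enumerate}[label=(B\arabic*),leftmargin=*]
\item\label{B1} $B'=I\times\{x\in\R^M\colon|x|<2\}$, the $\nu$-th ball has orientation~$\varepsilon_\nu$, and $\Pi(\nu,x)=x$.
\item\label{B2} On $B''$, $1<|\Pi|\le3$. If $b\in B''$ lies in the $\nu$-th ball, $q(b)$ is an identity jump marked by~$\eta_\nu$.
\item\label{B3} If $b\in B''$ and $\Pi(b)$ is a positive multiple of $c\in U$, then $\inn(q(b))=c$.
\item\label{B4} For every compact $K'\subset U$, the set $\Pi^{-1}(\R^{\ge0}K')$ is compact.
\end{enumerate}
\end{lmm}

\begin{proof}
Choose $\overline U$ as in Lemma~\ref{jump_lmm} with interior $U\supset K$. By this lemma and the Atiyah-Hirzebruch Spectral Sequence \cite{CF}, the rational oriented bordism of $(\wh\cG_\ell|_{\overline U},\wh\cG_\ell|_{\partial\overline U})$ is a torsion module. The identity jumps marked by~0 give a section over~$\overline U$. After clearing denominators, its integral bordism class is annihilated by some $p$ as in the statement.

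Thus, there are a compact oriented manifold $\overline Q$ and a map $q\colon\overline Q\to\wh\cG_\ell|_{\overline U}$ such that $\partial\overline Q$ contains $I\times\overline U$. The $\nu$-th copy of~$\overline U$ has orientation $\varepsilon_\nu$ and is mapped by the identity section marked by~$\eta_\nu$. The rest of $\partial\overline Q$ is mapped over~$\partial\overline U$. We can assume that $q$ is constant along the intervals of a collar $\partial\overline Q\times[1,3]$, with the boundary at~1.

Let $Q\subset\overline Q$ be the preimage of~$U$. The map $\inn\circ q\colon Q\to U$ is proper, and $I\times U\times[1,3]$ is a closed collar of~$\partial Q$. Let $\lambda\colon Q\to[1,3]$ be the collar coordinate, extended by~3. After a small perturbation away from $\{\lambda\le2\}$ that preserves properness and the precompactness of the image, $q$ is smooth on~$Q$.

Embed $U$ in a sphere $S^{M-1}$, with an open tubular neighborhood $\varpi\colon\mathcal T\to U$. Define
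$$B''=\big\{(y,x)\in(Q-\partial Q)\times\mathcal T\colon\ \inn(q(y))=\varpi(x)\big\},\qquad \Pi(y,x)=\lambda(y)x,\quad q(y,x)=q(y).$$
The map $\Pi$ embeds the part of $\{\lambda<2\}\subset B''$ over the $\nu$-th collar as an open subset of the $\nu$-th ball of~$B'$. Let $B$ be obtained by gluing along these embeddings. The orientations agree, after reversing that of $B''$ if necessary. If a sequence in the overlap converges both in $B'$ and in~$B''$, its limit in $B''$ has $\lambda<2$ and so lies in the overlap. Thus, $B$ is Hausdorff.

Properties \ref{B1}--\ref{B3} hold by construction. The set in~\ref{B4} is the union of $I\times[0,\frac32]K'$ and a copy of $\{y\in Q\colon\lambda(y)\ge\frac32,\ \inn(q(y))\in K'\}$. Both are compact.
\end{proof}

\section{The reglued necks}
\label{neck_sec}

We now build a family of modifications of a piece of the neck. The piece has $D$ walls, and the $\ell$-th wall is designed to stop the cylinders over configurations with $\ell$ points. Proposition~\ref{block_prp} shows that together they stop all curves that are sufficiently close to cylinders.

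\subsection{The regluing data}
\label{data_subs}

Let $\partial_\theta$ generate the action of $S^1=\R/\Z$ on~$S$, and let $\theta$ be a connection form. By the Coisotropic Neighborhood Theorem, $S$ has a neighborhood
\begin{equation}\label{neck_e}
\big([-\ep,2\ep]\times S,\ \pi^*\om_V+d(a\theta)\big)\subset(Z,\om),
\end{equation}
where $a$ is the first coordinate. Define $\om_a$ on $V$ by $\pi^*\om_a=\pi^*\om_V+a\,d\theta$. We fix $\ep$, independently of~$D$, so small that
\begin{equation}\label{tame_e}
\om_a(\xi,J_V\xi)\ge\tfrac12\,\om_{a'}(\xi,J_V\xi)>0\qquad\forall~a,a'\in[-\ep,2\ep],\ \xi\ne0.
\end{equation}

Moser's argument applied to the exponential maps gives $r_0>0$ and symplectic embeddings
$$\big(\{\xi\in T_vV\colon|\xi|<r_0\},\om_V|_v\big)\lra(V,\om_a),\qquad 0\mapsto v,$$
depending smoothly on $v\in V$ and $a\in[0,\ep]$. Let $O_a(v,r)$ be the image of the open ball of radius~$r$, and let $O_a(c,r)$ be the union of these sets over the points of a configuration~$c$. We trivialize $S$ over $O_a(v,r)$ by parallel transport along the images of rays.

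Consider a jump from $c$ to~$c'$. Suppose $3r<r_0$, the sets $O_a(v_i,3r)$ are pairwise disjoint, and so are the sets $O_a(v_i',3r)$. The jump then determines an $\om_a$-symplectomorphism and an equivariant lift of it,
\begin{equation}\label{phi_e}
\phi\colon O_a(c,3r)\lra O_a(c',3r),\qquad
\wt\phi\colon\pi^{-1}\big(O_a(c,3r)\big)\lra\pi^{-1}\big(O_a(c',3r)\big).
\end{equation}
An identity jump determines the identity maps.

We next choose data for $\ell=1,\ldots,D$ inductively, starting with $\cE_1=C_1\cup\ldots\cup C_D$. Suppose a compact set $\cE_\ell\subset C_\ell\cup\ldots\cup C_D$ is given. The set
$$K_\ell=\cE_\ell\cap C_\ell=\cE_\ell\cap(C_1\cup\ldots\cup C_\ell)$$
is compact. Apply Lemma~\ref{base_lmm} to it and add the subscript $\ell$ to the resulting objects. Choose $r_\ell>0$ so that~\eqref{phi_e} is defined with $r=r_\ell$ for all $a\in[0,\ep]$ and all jumps in the closure of the image of~$q_\ell$.

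Since $U_\ell$ is a manifold, the inclusion $K_\ell\to U_\ell$ extends to a continuous map $\sigma_\ell\colon\cP_\ell\to U_\ell$ on an open neighborhood $\cP_\ell\subset\cP$ of~$K_\ell$. Weak convergence of configurations implies convergence of their supports. After shrinking~$\cP_\ell$, we can thus assume that every configuration $\mu\in\cP_\ell$, with $\sigma_\ell(\mu)=\sum s_i\delta_{v_i}$, satisfies
\begin{equation}\label{cluster_e}
\textnormal{supp}\,\mu\subset O_a\big(\sigma_\ell(\mu),r_\ell\big),\qquad
\mu\big(O_a(v_i,r_\ell)\big)=s_i\qquad\forall~i,\ a\in[0,\ep].
\end{equation}
Choose a continuous function $w_\ell\colon\cP\to[0,4]$ with compact support in~$\cP_\ell$ and with $w_\ell|_{K_\ell}=4$. Viewing $U_\ell$ as a subset of the unit sphere, define
$$F_\ell=w_\ell\,\sigma_\ell\colon\cP\lra\R^{M_\ell}.$$
The basic equation is
\begin{equation}\label{match_e}
\Pi_\ell(b)=tF_\ell(\mu),\qquad b\in B_\ell,\quad\mu\in\cP,\quad t\in[0,1].
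\end{equation}
By~\ref{B4}, it confines $b$ to a fixed compact set. If $b\in B_\ell''$, then \ref{B2} and~\ref{B3} show that it implies
\begin{equation}\label{center_e}
w_\ell(\mu)>0,\qquad \inn(q_\ell(b))=\sigma_\ell(\mu).
\end{equation}

If $\mu$ is a configuration satisfying~\eqref{match_e}, let $T_{a,b}\mu$ be $\mu$ if $b\in B_\ell'$ and $\phi_*\mu$ if $b\in B_\ell''$, where $\phi$ is determined by $q_\ell(b)$ and~$a$. This is well-defined and continuous by \eqref{cluster_e}, \eqref{center_e}, and~\ref{B2}. It preserves the mass and the number of points. Define
\begin{equation}\label{cE_e}
\cE_{\ell+1}=\big\{T_{a,b}\mu\colon\ a\in[0,\ep],\ \mu\in\cE_\ell,\ \Pi_\ell(b)=F_\ell(\mu)\big\}.
\end{equation}
This set is compact. No $\mu\in K_\ell$ contributes to it, since $|\Pi_\ell|\le3$ and $|F_\ell|=4$ on~$K_\ell$. Thus, $\cE_{\ell+1}\subset C_{\ell+1}\cup\ldots\cup C_D$. This completes the induction and shows that
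\begin{equation}\label{empty_e}
\cE_{D+1}=\emptyset.
\end{equation}

\subsection{The blocks}
\label{block_subs}

For $a\in[0,\ep]$, we define a family over $\mathbf B=B_1\times\ldots\times B_D$. Start with $\mathbf B\times(-1,D+1)\times S$ and denote the middle coordinate by~$h$. For $\ell=1,\ldots,D$, the level $h=\ell$ is the $\ell$-th \textsf{wall}. It is \textsf{cut} over $\bb=(b_1,\ldots,b_D)$ if $b_\ell\notin B'_\ell$. The cut walls form a closed set, which we delete.

Over each $\bb$ with $b_\ell\in B''_\ell$, we then attach the \textsf{tubes}
\begin{equation}\label{tube_e}
\big(\ell-\tfrac16,\ell+\tfrac16\big)\times\pi^{-1}\big(O_a(c,2r_\ell)\big),\qquad c=\sum s_i\delta_{v_i}=\inn(q_\ell(b_\ell)).
\end{equation}
They are attached by the inclusion where $h<\ell$ and by $\textnormal{id}\times\wt\phi$ where $h>\ell$. If the wall is not cut, then $\wt\phi=\textnormal{id}$ and the entire tubes are attached by the inclusion. The only new points lie over the values of $(\bb,h)$ at which the wall was deleted, so the result is a Hausdorff manifold. It submerses onto~$\mathbf B$, and we call its fibers \textsf{blocks}. The function~$h$, the vector fields $\partial_h$ and~$\partial_\theta$, and the closed form $\pi^*\om_a$ are well-defined on each block.

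For $b_\ell\in B_\ell''$ and $\ell<h\le\ell+\frac13$, we replace $(\theta,J_V)$ by a connection form $\theta_h$ and an $\om_a$-tame almost complex structure~$J_h$ on~$V$ such that
\begin{enumerate}[label=$\bullet$,leftmargin=*]
\item $(\theta_h,J_h)=(\wt\phi_*\theta,\phi_*J_V)$ over $O_a(c',2r_\ell)$ if $h\le\ell+\frac16$;
\item $(\theta_h,J_h)=(\theta,J_V)$ if $h$ is near $\ell+\frac13$ or the jump is an identity.
\end{enumerate}
These are obtained by interpolating with fixed cutoff functions of $h$ and of the radius in the charts. Connections form an affine space, and tame structures form a convex set in the Cayley coordinates centered at a compatible structure. The result depends smoothly on $a$ and the jump, both of which range over compact sets. At all other levels, let $(\theta_h,J_h)=(\theta,J_V)$.

The forms $\theta_h$ define a smooth 1-form $\theta_\bb$ on the block with $\theta_\bb(\partial_h)=0$. Let $J$ send $\partial_h$ to $\partial_\theta$ and act on $\ker dh\cap\ker\theta_\bb$ as the lift of~$J_h$. The forms $\pi^*\om_a$ and $dh\wedge\theta_\bb$ are nonnegative on the complex lines. Their sum is positive on these lines, and we use it to measure areas. The form $\pi^*\om_a$ vanishes only on the \textsf{vertical} complex lines, those spanned by $\partial_h$ and~$\partial_\theta$.

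\subsection{Curves of small horizontal energy}

Fix $g\in\Z^{\ge0}$. A \textsf{curve} in a block is a $J$-holomorphic map $u$ from a possibly disconnected or empty Riemann surface of genus at most~$g$, nonconstant on each component, such that $h\circ u$ is a proper map to $(-1,D+1)$.

Choose a smooth function $\beta\ge0$ supported in $(-\frac12,-\frac14)$ with integral~1. Choose a continuous function $\zeta\colon\R\to[0,1]$ which is positive exactly on $(-1,D+1)$. Define the \textsf{horizontal energy} of~$u$ and the measures $\mu_0(u),\ldots,\mu_{D+1}(u)\in\cP$ by
\begin{equation}\label{mu_e}
\en(u)=\int u^*\big(\zeta(h)\,\pi^*\om_a\big),\qquad
\mu_\ell(u)=(\pi\circ u)_*\big|u^*\big(\beta(h-\ell)\,dh\wedge\theta\big)\big|.
\end{equation}
The block is unmodified on the support of $\beta(h-\ell)$. The absolute value is redundant for curves; it makes $\mu_\ell$ defined on the thickenings of Section~\ref{vfc_subs} as well.

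\begin{lmm}\label{area_lmm}
The area of a curve $u$ over a compact subinterval of $(-1,D+1)$ is at most $C(\en(u)+|\mu_0(u)|)$, with $C$ independent of $a$, $\bb$, and~$u$.
\end{lmm}

\begin{proof}
We can assume that the interval contains $[-\frac12,0]$. For a regular value $x$ of $h\circ u$, let $n(x)\ge0$ be the integral of $u^*\theta_\bb$ over its preimage. The integral of $u^*(dh\wedge\theta_\bb)$ over $x<h<x'$ is $\int_x^{x'}n$. The form $d\theta_\bb$ is uniformly bounded, so Stokes' Theorem gives
$$|n(x')-n(x)|\le C'\Big(\en(u)+\int_x^{x'}n\Big).$$
Since $|\mu_0(u)|=\int\beta n$, we have $n(x)\le|\mu_0(u)|$ for some $x\in(-\frac12,0)$. The claim follows from Gronwall's inequality.
\end{proof}

Suppose $b_\ell\in B_\ell''$, with $c$ as in~\eqref{tube_e}. A curve is \textsf{confined} at the $\ell$-th wall if the part of its image with $|h-\ell|<\frac18$ lies in the tubes, over the closure of $O_a(c,r_\ell)$. It is \textsf{centered} at this wall if the part with $|h-\ell|\le\frac18$ lies in the tubes, over $O_a(c,r_\ell)$, and its cross-section in the $i$-th tube is homologous in this tube to $s_i$ times the circle fiber, for every~$i$. Being confined passes to limits, while being centered is an open condition.

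\begin{prp}\label{block_prp}
There exists $\delta>0$ with the following property. Let $a\in[0,\ep]$, $t\in[0,1]$, and $u$ be a curve in the block over $\bb\in\mathbf B$ which is confined at every cut wall. Suppose
$$\en(u)\le2\delta,\qquad|\mu_0(u)|\le D,\qquad \Pi_\ell(b_\ell)=tF_\ell(\mu_\ell(u))\quad\forall~\ell=1,\ldots,D.$$
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item If $b_\ell\in B_\ell''$, then $u$ is centered at the $\ell$-th wall.
\item If $t=1$, then $u$ misses the level $h=0$.
\end{enumerate}
\end{prp}

\begin{proof}
Suppose $(a_n,t_n,\bb_n,u_n)$ is a sequence of counterexamples with $\en(u_n)\to0$. After passing to a subsequence, they all violate the same claim, the set of cut walls is independent of~$n$, and $(a_n,t_n,\bb_n)$ converges to some $(a,t,\bb)$. Form the limit block by regluing at these walls, using $a$ and~$\bb$, and leaving the other walls intact. If $b_\ell\in B_\ell''$ for one of the other walls, then $q_\ell(b_\ell)$ is an identity jump by continuity.

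Over each compact interval of values of~$h$, the curves $u_n$ have bounded area by Lemma~\ref{area_lmm}. They also stay in a compact set, because they are confined. Near this set, their targets converge smoothly to the limit block. Target-local Gromov compactness \cite{Fi} applies to proper curves of bounded area and genus. It gives a subsequence converging, over a neighborhood of $[-\frac34,D+\frac78]$, to a possibly empty nodal curve~$u$.

Since $u^*\pi^*\om_a=0$, each nonconstant component of $u$ is a proper holomorphic map to a vertical cylinder, and thus a branched cover of it. By confinement, this cylinder passes through a tube at every cut wall. It follows that the limits $\mu_\ell$ of $\mu_\ell(u_n)$ are configurations, recording these cylinders with their multiplicities, and that
\begin{equation}\label{limit_e}
\mu_1=\mu_0,\qquad|\mu_0|\le D,\qquad\Pi_\ell(b_\ell)=tF_\ell(\mu_\ell),\qquad\mu_{\ell+1}=T_{a,b_\ell}\mu_\ell.
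\end{equation}

Suppose (1) fails at the $\ell$-th wall for all~$n$. By~\eqref{center_e}, $\mu_\ell$ lies in the support of~$w_\ell$, and the configurations $\sigma_\ell(\mu_\ell(u_n))$ that determine the tubes converge to $\sigma_\ell(\mu_\ell)$. By~\eqref{cluster_e}, the cylinders of $u$ reach this wall over $O_a(\sigma_\ell(\mu_\ell),r_\ell)$, with total multiplicity $s_i$ over the $i$-th ball. Thus, $u_n$ is centered for large~$n$, a contradiction.

Suppose (2) fails for all~$n$. Then $t=1$ and $u$ is nonempty, so $\mu_1\in\cE_1$. By \eqref{limit_e} and~\eqref{cE_e}, $\mu_\ell\in\cE_\ell$ for all $\ell\le D+1$. This contradicts~\eqref{empty_e}.
\end{proof}

\section{Proof of Theorem~\ref{main_thm}}
\label{main_sec}

We insert many blocks into the neck of~$Z$ and define a degree for maps to the resulting family in Section~\ref{family_subs}. In Section~\ref{count_subs}, we count the solutions of~\eqref{match_e} at $t=0$ and $t=1$.

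\subsection{The family and the degree map}
\label{family_subs}

Fix $g$, $k$, and a class $A$ crossing~$V$. Since $A\neq0$, we can assume that $E=\om(A)$ is positive. We choose, in this order, an integer $D\ge1+2E/\ep$, the data of Section~\ref{neck_sec}, a number $\delta$ as in Proposition~\ref{block_prp}, and an integer
\begin{equation}\label{m_e}
m>2k+4E/\delta.
\end{equation}
The same choices work for every class in $A+\cR$.

Let $L=D+2$, and use $h=mLa/\ep$ as the coordinate on the neck~\eqref{neck_e}. Define $J$ on the neck by $J\partial_h=\partial_\theta$ and the horizontal lift of~$J_V$, and extend it to an $\om$-tame almost complex structure on~$Z$. For $j=1,\ldots,m$, the function $h_j=h-(j-1)L-1$ identifies the region $(j-1)L<h<jL$ with $(-1,D+1)\times S$. Replace this region by the blocks of Section~\ref{block_subs} with the parameter $a_j=j\ep/m$. This gives a family
$$\cZ\lra\cB=\mathbf B^m,\qquad b=(b_{j\ell})_{j\le m,\,\ell\le D}\in\cB.$$
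Over the open set where no wall is cut, it is the product family with fiber $(Z,J)$. The nonconstant components of a stable map $u$ to $\cZ_b$ determine a curve in each block. We denote the associated quantities~\eqref{mu_e} by $\en_j(u)$ and $\mu_{j\ell}(u)$. They are continuous on $\fM_{g,k}(\cZ/\cB)$.

Choose a smooth nondecreasing function $\varphi(h)$ which equals $\ep h/(mL)$ near the ends of the neck and satisfies $\varphi(0)=0$ and $\varphi'=(\ep/m)\beta(h_j)$ on the $j$-th region. The form
$$\Omega=\pi^*\om_V+d(\varphi\theta)=\pi^*\om_{\varphi(h)}+\varphi'\,dh\wedge\theta$$
extends by $\om$ to a closed form on $Z$ cohomologous to~$\om$. It equals $\pi^*\om_{a_j}$ on the part $h_j\ge-\frac14$ of the $j$-th region. Thus, it induces a closed form $\Omega_b$ on each $\cZ_b$, which is nonnegative on the complex lines.

Let $\cU^+\subset\fM_{g,k}(\cZ/\cB)$ consist of the pairs $(b,u)$ such that $u$ is centered at every cut wall and sends no marked point to the level of a cut wall. This subset is open, because each $B_\ell'$ is open. The complement of the cut levels in $\cZ$ is an open subset of $\cB\times Z$. Thus, there is a continuous evaluation map $\cU^+\to Z^k$, and every input $\ka$ extends to a class on~$\cU^+$.

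For $(b,u)\in\cU^+$, we define $\dg(b,u)\in H_2(Z;\Z)$ as follows. Make $u$ transverse to the cut levels by a small homotopy and cut it along them. This gives a 2-chain in~$Z$. Consider a cut wall whose jump goes from $c$ to $c'$ and is marked by~$\gamma$. The boundary of the 2-chain on this wall is $\xi-\wt\phi_*\xi$, where $\xi$ is a 1-cycle in $\pi^{-1}(O_{a_j}(c,r_\ell))$. Since $u$ is centered, there is a 2-chain $\Xi$ in this set with $\partial\Xi=\sum s_iS_{v_i}-\xi$. Add the chain
\begin{equation}\label{fill_e}
\Xi-\wt\phi_*\Xi+\pi^{-1}(\gamma)
\end{equation}
on each cut wall, orienting $\pi^{-1}(\gamma)$ as $\gamma\times S^1$ here and in the definition of~$\De$. The result is a cycle. To its class, add $\eta_\nu$ for each uncut wall whose parameter lies in the $\nu$-th ball of~$B_\ell'$. The sum is $\dg(b,u)$.

This class is independent of the choices, because the tubes have no second homology. If $b_{j\ell}\in B_\ell'\cap B_\ell''$ and $u$ is centered at this wall, then treating the wall as cut gives the same class by~\ref{B2}. Near any point of~$\cU^+$, we can therefore use a fixed set of cut walls, and the resulting cycles are homologous. Thus, $\dg$ is locally constant and
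$$\cU=\dg^{-1}(A)$$
is open and closed in~$\cU^+$.

The integral of $\Omega$ over~\eqref{fill_e} vanishes, because $\Omega$ restricts to $\pi^*\om_{a_j}$ on the wall and $\wt\phi$ preserves this form. Since $\om(\cR)=0$, we conclude from~\eqref{tame_e} that
\begin{equation}\label{energy_e}
E=\int u^*\Omega_b\ \ge\ \sum_{j=1}^m\Big(\frac12\,\en_j(u)+\frac\ep m\,|\mu_{j0}(u)|\Big)\qquad\forall~(b,u)\in\cU.
\end{equation}

\subsection{The null-cobordism}
\label{count_subs}

Choose continuous functions $\chi_j\colon\fM_{g,k}(\cZ/\cB)\to[0,1]$, products of cutoff functions of $\en_j$, $|\mu_{j0}|$, and the levels of the marked points, so that
\begin{enumerate}[label=$\bullet$,leftmargin=*]
\item $\chi_j=1$ if $\en_j\le\delta$, $|\mu_{j0}|\le D-1$, and no marked point is mapped to the $j$-th block;
\item $\chi_j>0$ only if $\en_j\le2\delta$, $|\mu_{j0}|\le D$, and no marked point is mapped to $0\le h_j\le D$.
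\end{enumerate}
With $M=\dim\cB=m(M_1+\ldots+M_D)$, define
$$f_t\colon\cU\lra\R^M,\qquad
f_t(b,u)=\Big(\Pi_\ell(b_{j\ell})-t\,\chi_j(u)\,F_\ell\big(\mu_{j\ell}(u)\big)\Big)_{j\le m,\,\ell\le D}.$$

\begin{lmm}\label{compact_lmm}
The set of $(t,b,u)\in[0,1]\times\cU$ with $f_t(b,u)=0$ is compact.
\end{lmm}

\begin{proof}
Let $(t_n,b_n,u_n)$ be a sequence in this set. By~\ref{B4}, we can assume that $(t_n,b_n)$ converges to some $(t,b)$. Suppose the wall $(j,\ell)$ is cut over~$b$. For large~$n$, the corresponding component of $b_n$ lies in~$B_\ell''$. Since $\Pi_\ell\ne0$ there, $\chi_j(u_n)>0$. By Proposition~\ref{block_prp}(1), with $t_n\chi_j(u_n)$ in place of~$t$, the map $u_n$ is centered at this wall, whether or not the wall is cut over~$b_n$. The remaining walls are uncut over a neighborhood of~$b$. Thus, the images of the maps $u_n$ lie in a compact subset of~$\cZ$.

By~\eqref{energy_e}, their areas outside of the neck, the integrals of $\pi^*\om_{\varphi(h)}$ over the neck, and the masses $|\mu_{10}(u_n)|$ are bounded. The proof of Lemma~\ref{area_lmm}, applied to the whole neck, then bounds their total areas. A subsequence thus converges to a stable map $u$ to~$\cZ_b$, and the defining equations hold for $(t,b,u)$ by continuity.

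The map $u$ is confined at every cut wall. If the $j$-th block has a cut wall, the equations force $\chi_j(u)>0$. Thus, no marked point is mapped to the level of this wall, and $u$ is centered at it by Proposition~\ref{block_prp}(1). Therefore, $(b,u)\in\cU^+$. Since $\cU$ is closed in~$\cU^+$, $(b,u)\in\cU$.
\end{proof}

\begin{lmm}\label{empty_lmm}
The map $f_1$ has no zeros.
\end{lmm}

\begin{proof}
Suppose $f_1(b,u)=0$. By~\eqref{energy_e} and the choice of~$D$, at most $m/2$ blocks have $|\mu_{j0}(u)|>D-1$, and at most $2E/\delta$ have $\en_j(u)>\delta$. At most $k$ blocks contain the image of a marked point. By~\eqref{m_e}, $\chi_j(u)=1$ for some~$j$. By Proposition~\ref{block_prp}(2), $u$ misses the hypersurface $S_j=\{h_j=0\}$, which is isotopic to~$S$ in~$Z$.

In~\eqref{fill_e}, replace $\gamma$ by $\sum s_i\gamma_i$, where $\gamma_i$ is a path from $v_i$ to~$v_i'$. The class of the resulting cycle lies in $A+\cR$, and the cycle is disjoint from~$S_j$. The domain of $u$ is connected, and the two sides of each cut lie on the same component of a wall. Thus, the cycle lies in one component of $Z-S_j$. This is impossible, since every class in $A+\cR$ crosses~$V$.
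\end{proof}

\begin{proof}[{\bf\emph{Proof of Theorem~\ref{main_thm}}}]
By Lemmas~\ref{compact_lmm} and~\ref{empty_lmm} and~\ref{V1}, $\langle\ka,f_0\rangle=0$. By \ref{B1} and~\ref{B2}, $f_0(b,u)=0$ exactly when every $b_{j\ell}$ is the center of a ball of~$B_\ell'$. Such points $b$ are indexed by the tuples $\boldsymbol\nu=(\nu_{j\ell})$ with $\nu_{j\ell}\in I_\ell$. Let $\varepsilon_{\boldsymbol\nu}$ be the product of the signs $\varepsilon_{\nu_{j\ell}}$ and $\eta_{\boldsymbol\nu}$ be the sum of the classes~$\eta_{\nu_{j\ell}}$.

Near such a point, the family is a product, $\cU$ consists of all maps of degree $A-\eta_{\boldsymbol\nu}$, and $f_0$ is a coordinate chart on~$\cB$ of orientation~$\varepsilon_{\boldsymbol\nu}$. By~\ref{V2},
$$\sum_{\boldsymbol\nu}\varepsilon_{\boldsymbol\nu}\,\GW^Z_{g,A-\eta_{\boldsymbol\nu}}(\ka)=0.$$
The same identity holds with $A$ replaced by any class in $A+\cR$. Together, these identities say that
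$$(p_1\cdots p_D)^m\sum_{\eta\in\cR}\GW^Z_{g,A+\eta}(\ka)\,z^\eta=0\in\Q[\cR];$$
the sum is finite by Gromov's Compactness Theorem. Since each $p_\ell$ is a non-zero-divisor, all coefficients of the sum vanish.
\end{proof}

\section{The rim tori conjecture}
\label{cnj_sec}

We construct the four-dimensional examples of Theorem~\ref{cnj_thm} in Section~\ref{eg_subs} and compute their invariants in Section~\ref{egGW_subs}.

\subsection{Twisted sums of rational surfaces}
\label{eg_subs}

Let $P$ be a sphere with $N+2$ disks removed. Let $\Si$ be the double cover of the sphere branched at two points in each disk, with covering involution $\io_0$ and an invariant area form~$\om_\Si$. The genus of $\Si$ is $N+1$. The preimage of $P$ consists of two disjoint copies, which we denote by $P$ and~$\io_0(P)$.

Cut $P$ into $N$ pairs of pants. Let $\phi$ be the product of area-preserving right-handed Dehn twists along all circles of this decomposition, including the boundary circles of~$P$. We take them to be supported in thin disjoint annuli and to have no fixed points inside of these annuli. Define
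$$\io_1=\phi\,\io_0\,\phi^{-1},\qquad f=\io_1\io_0=\phi\circ(\io_0\phi^{-1}\io_0).$$
The involutions $\io_0$ and $\io_1$ have the same fixed points. Both act on $H_1(\Si;\Z)$ by~$-1$, so $f$ acts trivially. The fixed locus of $f$ consists of slightly shrunken pairs of pants $P_1,\ldots,P_N$, their images under~$\io_0$, and $\io_0$-invariant annuli $P_{N+1},\ldots,P_{2N+2}$ containing the branch points.

The manifold
$$\wt Z=(\R\times S^1\times\Si)\big/(t,s,x)\sim(t+1,s,f(x))$$
carries the symplectic form $dt\wedge ds+\om_\Si$ and the symplectic involution $\tau(t,s,x)=(-t,-s,\io_0(x))$, whose fixed points are isolated. Choose complex structures $J_t$ on~$\Si$, compatible with~$\om_\Si$ and independent of $t$ near each point of~$\frac12\Z$, such that $J_{-t}=\io_{0*}J_t$ and $J_{1-t}=\io_{1*}J_t$. Together with $J\partial_t=\partial_s$, they define a $\tau$-invariant almost complex structure $J$ on~$\wt Z$, which is K\"ahler near the fixed points. Let $Z$ be the minimal resolution of $\wt Z/\tau$. It inherits~$J$, and a K\"ahler modification of the form near the exceptional spheres gives a symplectic form taming~$J$.

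The symplectic cut \cite{Le} of $Z$ along $S=\{t=\frac14\}$ consists of two copies $X,Y$ of the minimal resolution of $(\P^1\times\Si)/(-1,\io_0)$. Thus, $Z=X\#_VY$, with the two copies of $V\approx\Si$ identified by~$\phi$. The surface $X$ is rational, since it fibers over $\Si/\io_0=\P^1$ with general fiber~$\P^1$. For a branch point~$x$, the image of $\P^1\times x$ gives a sphere in $X$ meeting $V$ transversely once. Therefore, $X-V$, $Y-V$, and $Z$ are simply connected.

Each fixed point $x$ of $f$ determines a torus $T_x=\{(t,s,x)\}\subset\wt Z$. For $x\in P_i$, let $\bar A_i$ be the image of $[T_x]$ in $H_2(\wt Z/\tau;\Q)$. If $i\le N$, this torus misses the fixed points of~$\tau$ and defines a class $A_i\in H_2(Z;\Z)$. The intersection number of $A_i$ with a copy of $\Si$ in~$S$ is~2, so $A_i$ crosses~$V$.

\begin{lmm}\label{classes_lmm}
The classes $\bar A_1,\ldots,\bar A_{2N+2}$ are distinct. If $i\ne j$ and $i,j\le N$, then $A_i-A_j$ is an element of infinite order in~$\cR_{X,Y}^V$.
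\end{lmm}

\begin{proof}
The regions $P_i$ are the vertices of a tree whose edges are the twisting circles. Moving $x$ across the annulus around a circle $c$ changes $[T_x]$ by $\pm[S^1\times c]$. If $c$ is oriented as the boundary of the side being left, the sign is the same for all circles. Let $\gamma_{ij}$ be the sum of the circles on the path from $P_i$ to~$P_j$, oriented in this way. Then $\bar A_j-\bar A_i$ is the image of $\pm[S^1\times\gamma_{ij}]$. If $i,j\le N$, the homology misses the fixed points of~$\tau$, and so $A_j-A_i=\pm\De(\gamma_{ij})$.

The group $H_1(P;\Z)=\Z^{N+2}/\Z(1,\ldots,1)$ injects into $H_1(\Si;\Z)$, because $\Si$ is homeomorphic to the double of~$P$. Up to a common sign, the circles in $\gamma_{ij}$ are the indicator vectors of a nested sequence of nonempty proper subsets of the set of disks. Their sum is not a constant vector, so $\gamma_{ij}\ne0$ if $i\neq j$.

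Since $f$ acts trivially on homology, the map $\gamma\mapsto[S^1\times\gamma]$ from $H_1(\Si;\Q)$ to $H_2(\wt Z;\Q)$ is injective. Its image is fixed by~$\tau$, which reverses both factors, and thus injects into $H_2(\wt Z/\tau;\Q)$. This gives both claims.
\end{proof}

\subsection{Proof of Theorem~\ref{cnj_thm}}
\label{egGW_subs}

Compose $\phi$ with a small generic Hamiltonian diffeomorphism supported near $P_1\cup\ldots\cup P_N$, and redefine $\io_1$, $f$, and $J$ accordingly. This changes $Z$ only by a symplectic deformation and does not change the fixed points of~$\io_1$. Near $P_i$ with $i\le N$, the map $f$ equals~$\phi$, and its fixed points are now nondegenerate. Along the boundary of a slightly enlarged~$P_i$, its displacement is nonzero and tangent to the boundary. By the Poincar\'e-Hopf Theorem,
\begin{equation}\label{index_e}
\sum_{\substack{f(x)=x\\ x\text{ near }P_i}}\textnormal{sign}\det(1-d_xf)=\chi(P_i)=-1.
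\end{equation}
Every fixed point $x$ lies near $P_j\cup\io_0(P_j)$ for some~$j$, and the image of $[T_x]$ is then~$\bar A_j$.

Let $u$ be an element of $\fM_{1,0}(Z,A_i)$. Each component of $u$ which is nonconstant in $\wt Z/\tau$ lifts to $\wt Z$ after passing to a branched double cover. The closed $\tau$-invariant form $\om_\Si$ vanishes on~$\bar A_i$. It is positive on all complex lines other than those spanned by $\partial_t$ and~$\partial_s$. Thus, these lifts are tangent to the horizontal foliation.

The images in $\wt Z/\tau$ of the closed horizontal leaves are disjoint and correspond to the finite orbits of the group generated by $\io_0$ and~$\io_1$. The intersection number of such an image with $\Si$ is the size of the orbit. Since the domain of $u$ is connected and $A_i\cdot\Si=2$, the map $u$ covers one such image, and the orbit has one or two points. The involutions have the same fixed points, so the orbit is $\{x,\io_0(x)\}$ with $\io_0(x)=\io_1(x)$. Thus, $f(x)=x$, and the class of $u$ in $H_2(\wt Z/\tau;\Q)$ is the image of~$[T_x]$.

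By Lemma~\ref{classes_lmm}, one of the points $x$ and $\io_0(x)$ lies near~$P_i$. The torus $T_x$ then embeds into $Z$ away from the exceptional spheres, and $u$ is an isomorphism onto it. We conclude that $\fM_{1,0}(Z,A_i)$ consists of one automorphism-free point for each summand in~\eqref{index_e}.

The normal Cauchy-Riemann operator of $T_x$ has index~0 and is equivalent to $\partial_s-J_t\partial_t$ acting on the functions $\xi\colon\R\times S^1\to T_x\Si$ with $\xi(t+1,s)=d_xf(\xi(t,s))$. The operator $J_t\partial_t$ is self-adjoint. Expanding in Fourier series in~$s$ shows that the kernel consists of the constants in $\ker(1-d_xf)$, and so is trivial. Thus, $T_x$ is regular. As $d_xf$ varies in $\textnormal{SL}_2(\R)$, the sign of the operator changes exactly when the sign of $\det(1-d_xf)$ does. It is positive for a nontrivial rotation, when the operator can be taken complex-linear. The sign of $T_x$ is therefore that of $\det(1-d_xf)$, in agreement with~\cite{IPmap}. By~\eqref{index_e},
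$$\GW^Z_{1,A_i}()=-1.$$
Along with Lemma~\ref{classes_lmm}, this establishes the $n=2$ case.

For $n>2$, multiply $X$, $Y$, $V$, and $Z$ by~$\P^{n-2}$. Each point of the moduli space is replaced by a copy of $\P^{n-2}$ with obstruction bundle $H^{0,1}(T_x)\otimes T\P^{n-2}$. The invariant is thus multiplied by $\chi(\P^{n-2})=n-1$, and the other properties are unaffected.\qed

\begin{thebibliography}{99}

\bibitem{CF} P.~Conner and E.~Floyd, {\it Differentiable Periodic Maps}, Springer, 1964.

\bibitem{FS} R.~Fintushel and R.~Stern, {\it Families of simply connected 4-manifolds with the same Seiberg-Witten invariants}, Topology 43 (2004), 1449--1467.

\bibitem{Fi} J.~Fish, {\it Target-local Gromov compactness}, Geom.~Topol.~15 (2011), 765--826.

\bibitem{Gf} R.~Gompf, {\it A new construction of symplectic manifolds}, Ann.~of Math.~142 (1995), 527--595.

\bibitem{IPmap} E.~Ionel and T.~Parker, {\it Gromov invariants and symplectic maps}, Math.~Ann.~314 (1999), 127--158.

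\bibitem{IPrel} E.~Ionel and T.~Parker, {\it Relative Gromov-Witten invariants}, Ann.~of Math.~157 (2003), 45--96.

\bibitem{IPsum} E.~Ionel and T.~Parker, {\it The symplectic sum formula for Gromov-Witten invariants}, Ann.~of Math.~159 (2004), 935--1025; corrigendum, arXiv:1510.06943.

\bibitem{IS} S.~Ivashkovich and V.~Shevchishin, {\it Gromov compactness theorem for $J$-complex curves with boundary}, Int.~Math.~Res.~Not.~(2000), no.~22, 1167--1206.

\bibitem{JM} S.~Jabuka and T.~Mark, {\it Product formulae for Ozsv\'ath-Szab\'o four-manifold invariants}, Geom.~Topol.~12 (2008), 1557--1651.

\bibitem{Le} E.~Lerman, {\it Symplectic cuts}, Math.~Res.~Lett.~2 (1995), 247--258.

\bibitem{LR} A.-M.~Li and Y.~Ruan, {\it Symplectic surgery and Gromov-Witten invariants of Calabi-Yau 3-folds}, Invent.~Math.~145 (2001), 151--218.

\bibitem{Li} J.~Li, {\it A degeneration formula of GW-invariants}, J.~Differential Geom.~60 (2002), 199--293.

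\bibitem{MW} J.~McCarthy and J.~Wolfson, {\it Symplectic normal connect sum}, Topology 33 (1994), 729--764.

\bibitem{P1} J.~Pardon, {\it An algebraic approach to virtual fundamental cycles on moduli spaces of pseudo-holomorphic curves}, Geom.~Topol.~20 (2016), 779--1034.

\bibitem{P2} J.~Pardon, {\it Universally counting curves in Calabi-Yau threefolds}, arXiv:2308.02948.

\bibitem{TZrel} M.~F.~Tehrani and A.~Zinger, {\it On the rim tori refinement of relative Gromov-Witten invariants}, Commun.~Contemp.~Math.~23 (2021), 2050051.

\bibitem{TZ} M.~F.~Tehrani and A.~Zinger, {\it On the refined symplectic sum formula for Gromov-Witten invariants}, arXiv:1412.8205.

\bibitem{Us} M.~Usher, {\it Many closed symplectic manifolds have infinite Hofer-Zehnder capacity}, arXiv:1101.4986.

\end{thebibliography}

\end{document}
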